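\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\PPA}{\ensuremath{\mathrm{PPA}}}
\newcommand{\FIXP}{\ensuremath{\mathrm{FIXP}}}
\newcommand{\BU}{\ensuremath{\mathrm{BU}}}
\newcommand{\BUA}{\ensuremath{\mathrm{BU}_a}}
\newcommand{\BBU}{\ensuremath{\mathrm{BBU}}}
\newcommand{\BBUA}{\ensuremath{\mathrm{BBU}_a}}
\newcommand{\CH}{\ensuremath{\mathrm{CH}}}
\newcommand{\BCH}{\ensuremath{\mathrm{BCH}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

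\begin{document}
\title{Exact Consensus Halving is Complete\\ for the Borsuk-Ulam Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consensus halving for $n$ agents is a division of $[0,1]$, by at most $n$ cuts, into two sets that every agent finds equally valuable. Computing one exactly is a problem in $\BU$, the class of real valued search problems given by the Borsuk-Ulam theorem. Batziou, Hansen and H{\o}gh proved that computing a point \emph{close} to a solution is complete for the approximation class $\BUA$, when valuations are given by arbitrary algebraic circuits. We prove that the \emph{exact} problem is $\BU$-complete, which answers a question left open by Deligkas, Fearnley, Melissourgos and Spirakis. No circuits are needed in the input: the result holds when each agent values a single interval, with density $1$, $t$ or $1+t$. Piecewise constant densities provably do not suffice.

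We also prove that $\BU$ equals the class $\BBU$ given by the formulation of the Borsuk-Ulam theorem for balls, and that both $\BU$ and $\FIXP$ are closed under reductions that map solutions back by arbitrary, possibly discontinuous, polynomial time computations over the reals.
\end{abstract}

\section{Introduction}
A solution whose existence follows from a topological theorem is often irrational, even when the input is rational. Etessami and Yannakakis~\cite{EY10} developed a complexity theory for such real valued search problems. Their class $\FIXP$ consists of the problems that reduce to finding an exact Brouwer fixed point of an algebraic circuit. Its complete problems range from Nash equilibria of 3-player games~\cite{EY10} to Hylland-Zeckhauser equilibria~\cite{LTY26}.

The corresponding class for the Borsuk-Ulam theorem is the class $\BU$ of Deligkas, Fearnley, Melissourgos and Spirakis~\cite{DFMS21}. It is less well understood. To our knowledge no problem was known to be complete for it, apart from versions of the Borsuk-Ulam problem itself. It was also not known whether the class depends on the formulation of the theorem, or on the choice of reductions. This paper settles these three matters.

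\subsection{The Borsuk-Ulam Theorem}
We use two formulations of the theorem. Here $B^n$ is the unit ball of $\RR^n$ and $S^n=\partial B^{n+1}$.
\begin{enumerate}
\item[(S)] Every continuous odd function $G\colon S^n\to\RR^n$ has a zero.
\item[(B)] Every continuous function $H\colon B^n\to\RR^n$ that is odd on $\partial B^n$ has a zero.
\end{enumerate}
Formulation (S) gives the class $\BU$. Formulation (B) gives the class $\BBU$ of Batziou, Hansen and H{\o}gh~\cite{BHH21}, who showed that $\BU\subseteq\BBU$. To derive (B) from (S) one puts a copy of $H$ on each hemisphere. Recovering a zero of $H$ then requires knowing which hemisphere a point lies in. This test is discontinuous, and zeros may lie on the equator or arbitrarily near it. For this reason the converse inclusion was obtained in~\cite{BHH21} only for the associated approximation classes, in the form $\BUA=\BBUA$.

\subsection{Consensus Halving}
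In the consensus halving problem each of $n$ agents has a density on $[0,1]$. We must cut the interval at most $n$ times and label the pieces $+$ and $-$, so that each agent assigns the same value to both labels. A solution exists by the Borsuk-Ulam theorem~\cite{SS03}. The search problem is denoted by $\CH$, and the variant where the first piece is labeled $+$ by $\BCH$. In both, the distribution functions are given by algebraic circuits. Deligkas et al.~\cite{DFMS21} proved that $\CH$ is $\FIXP$-hard and belongs to $\BU$. They left open whether it is $\BU$-complete; see also the discussion in~\cite{FHSZ23}.

\subsection{Exact versus Approximate Solutions}
Two relaxations of the problem have been classified. In \emph{weak} approximation each agent tolerates a discrepancy of $\eps$. Filos-Ratsikas and Goldberg~\cite{FG23} proved this to be $\PPA$-complete. It remains so when each density is uniform on two intervals~\cite{FHSZ23}, and it is $\PPA$-complete for every constant $\eps<1/5$~\cite{DFHM22}. In \emph{strong} approximation we seek a point within distance $\eps$ of an exact solution. The main theorem of~\cite{BHH21} is that this task is $\BUA$-complete.

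The latter theorem does not classify the exact problem, since an exact solution of the instance constructed in its proof need only encode a point near a zero of the given function. The proof also uses the circuit representation of valuations to describe blocks of doubly exponentially small width.

\subsection{Our Results}
Call an instance \emph{simple} if the density of every agent is one of the three functions $1$, $t$, $1+t$ on a single interval with rational endpoints, and is zero elsewhere. A simple instance is thus just a list of intervals, each marked with one of three types.

In a PL-reduction solutions are mapped back by a piecewise linear circuit. In an SL-reduction each coordinate is recovered as an affine function of a single coordinate. These are the reductions used to define $\BU$ in~\cite{BHH21} and $\FIXP$ in~\cite{EY10}, respectively.

\begin{theorem}\label{thm:main}
$\CH$ is $\BU$-complete under PL-reductions, and $\BCH$ is $\BU$-complete under SL-reductions. Both statements hold already for simple instances.
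\end{theorem}

A PL-reduction gives a polynomial time reduction between the strong approximation problems. Theorem~\ref{thm:main} therefore implies the main theorem of~\cite{BHH21}, and extends it to simple instances.

The degree of the densities is optimal. Suppose that all densities are step functions with rational data. Take a solution, and fix its labels and the step containing each cut. The solutions of this form make up a nonempty rational polytope, so one of them is rational. All reductions considered here map rational points to rational points. But $\FIXP$, and hence $\BU$, contains a problem whose only solution is $1/\sqrt2$.

Our other results concern the classes themselves.

\begin{theorem}\label{thm:bbu}
$\BU=\BBU$.
\end{theorem}

\begin{theorem}\label{thm:closure}
Let $\Pi$ be a total $\exists\RR$ search problem. If $\Pi$ has a real polynomial time reduction to a problem in $\FIXP$, then $\Pi\in\FIXP$. The same holds for $\BU$.
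\end{theorem}

In a real polynomial time reduction the solution mapping may branch on comparisons. Such reductions were used to define $\BU$ in~\cite{DFMS21}, and were replaced by PL-reductions in~\cite{BHH21} because they appeared too powerful. By Theorem~\ref{thm:closure} the choice does not affect the class.

\subsection{Comparison to previous work}
The layout of our reduction is due to Filos-Ratsikas, Hollender, Sotiraki and Zampetakis~\cite{FHSZ23}, as adapted in~\cite{BHH21}. A point is encoded by labels, several simulators evaluate a circuit on it relative to their own reference signs, and feedback agents add up the outputs. Squaring by means of a linear density comes from~\cite{DFMS21}. We depart from~\cite{BHH21} in letting each simulator output the \emph{exact sign} of the function value. For this we use the cyclic equation behind the Heaviside pseudogate, which Filos-Ratsikas, Hansen, H{\o}gh and Hollender~\cite{FHHH21} introduced for proving $\FIXP$-membership. The passage to simple instances is a separate construction, in the spirit of von Staudt's arithmetic with lines, and we believe it to be new.

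For the structural results the closest earlier work is again~\cite{BHH21}. It shows that $\FIXP$ is closed under reductions computed by \emph{continuous} circuits, and $\BU$ and $\BBU$ under reductions computed by continuous \emph{odd} circuits. Like~\cite{EHMS14,BHH21} we replace infinitesimals by numbers obtained from repeated squaring, and we obtain generic points as in Koiran~\cite{Koi99}. These tools perturb the problem and so give only approximate solutions. The new ingredient is a way of rounding an approximate solution to an exact one inside a fixed point computation. For piecewise linear circuits such a rounding can be done by linear programming~\cite{EY10}. Ours rests on the {\L}ojasiewicz inequality, through a lemma reminiscent of Milnor's results on small spheres around a singular point~\cite{Mil68}.

\subsection{Organization of Paper}
Section~\ref{sec:prelim} contains definitions and the facts we quote. Section~\ref{sec:fixp} develops the rounding procedure and applies it to $\FIXP$. Section~\ref{sec:bu} applies it to $\BU$ and $\BBU$, completing the proofs of Theorems~\ref{thm:bbu} and~\ref{thm:closure}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ch}.

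\section{Preliminaries}\label{sec:prelim}
From now on $\norm{\cdot}$ is the $\ell_\infty$-norm, so that $B^n=[-1,1]^n$ and $S^n=\partial B^{n+1}$. The ball and sphere of the $\ell_1$-norm are written $B^n_1$ and $S^n_1$. We let $T(t)=\max(-1,\min(t,1))$, applied coordinatewise to vectors. We shall use twice that for real numbers $y$ and $p$,
\begin{equation}\label{eq:sign}
 y=T(y+p)\ \text{ and }\ p\neq0\quad\Longrightarrow\quad y=\sgn p .
\end{equation}

\subsection{Algebraic Circuits}
A \emph{circuit} is an acyclic circuit over $\{+,-,\ast,\div,\max,\min\}$ with rational constants. A circuit for a function on a domain must not divide by zero on that domain, so the function is continuous. A \emph{sign circuit} may also use gates computing $\sgn$, where $\sgn0=0$. When convenient we eliminate $\min$ by $\min(a,b)=-\max(-a,-b)$. The \emph{trace} of a sign circuit at an input is the vector of the values of all gates, including the input gates.

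\subsection{Search problems and reductions}
We follow~\cite{BHH21}. A real valued search problem assigns to each instance $I$, a finite string, a domain $D_I\subseteq\RR^{d_I}$ and a set $\Sol(I)\subseteq D_I$. It is an \emph{$\exists\RR$ search problem} if $d_I$ is polynomially bounded and polynomial time computable, and membership in $D_I$ and in $\Sol(I)$ can be decided in polynomial time by a constant-free Blum-Shub-Smale (BSS) machine. It is \emph{total} if $\Sol(I)$ is never empty. As in~\cite[Section~2.3]{BHH21}, we assume $D_I\subseteq B^{d_I}$.

A reduction maps $I$ in polynomial time to an instance $I'$ of another problem, and provides a solution mapping that sends each $y\in\Sol(I')$ to some $x\in\Sol(I)$. It is
\begin{itemize}
\item an \emph{SL-reduction} if $x_i=a_iy_{\pi(i)}+b_i$, where $\pi$ and the rationals $a_i,b_i$ are computed from $I$ in polynomial time;
\item a \emph{PL-reduction} if $x$ is computed from $y$ by a circuit, constructed in polynomial time, that uses only addition, maximum and multiplication by constants;
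\item a \emph{real polynomial time reduction} if $x$ is computed from $(I,y)$ in polynomial time by a constant-free BSS machine.
\end{itemize}
Each notion is transitive and is a special case of the next. By the standard simulation of machines by circuits~\cite{BCSS98}, the solution mapping of a real polynomial time reduction is computed on $\Sol(I')$ by a sign circuit constructible from $I$ in polynomial time.

\subsection{Total real-valued search problems}
In each of the following \emph{basic} problems a circuit is computed from the instance in polynomial time.
\begin{itemize}
\item Basic $\FIXP$ problem: the circuit computes $F\colon B^n\to B^n$, and the solutions are its fixed points.
\item Basic $\BU$ problem: the circuit computes an odd $G\colon S^n\to\RR^n$, and the solutions are its zeros.
\item Basic $\BBU$ problem: the circuit computes $H\colon B^n\to\RR^n$, odd on $\partial B^n$, and the solutions are its zeros.
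\end{itemize}
\begin{definition}
$\FIXP$ is the class of total $\exists\RR$ search problems that SL-reduce to a basic $\FIXP$ problem. $\BU$ and $\BBU$ are the classes of total $\exists\RR$ search problems that PL-reduce to a basic $\BU$ problem and to a basic $\BBU$ problem, respectively.
\end{definition}
Cubes suffice as domains for $\FIXP$ by~\cite{EY10}. The form $F(u)=F(-u)$ of the Borsuk-Ulam problem used in~\cite{DFMS21,BHH21} becomes ours on setting $G(u)=F(u)-F(-u)$.

\subsection{Consensus Halving}
A \emph{labeling} of an interval is a step function $\sigma$ with values $\pm1$. By a \emph{cut} we always mean an interior point at which $\sigma$ changes sign. A point $z\in S^N_1$ describes the labeling of $[0,1]$ that equals $\sgn z_j$ on $(t_{j-1},t_j)$, where $t_j=\abs{z_1}+\dots+\abs{z_j}$. This labeling has at most $N$ cuts. If it has exactly $N$, then the cuts are $t_1,\dots,t_N$, and the $z_j$ are nonzero and alternate in sign.

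\begin{definition}
An instance of $\CH$ or $\BCH$ consists of circuits for the distribution functions of densities $\varphi_1,\dots,\varphi_N$ on $[0,1]$. The solutions for $\CH$ are the $z\in S_1^N$ whose labeling satisfies $\int_0^1\varphi_i\sigma=0$ for all $i$. The solutions for $\BCH$ are the $y\in B^N_1$ for which $z=(1-\norm{y}_1,y)$ is a solution for $\CH$.
\end{definition}

The density $a+bt$ on $[p,q]$ has distribution function $a(c-p)+b(c^2-p^2)/2$, where $c=\max(p,\min(t,q))$. Simple instances are thus instances in this sense, with division-free circuits.

\subsection{Tools from Real Algebraic Geometry}
We use the following standard facts about semialgebraic sets and maps~\cite{vdD98}: semialgebraic choice, $C^1$ cell decomposition, the inequality $\dim(\overline Z\setminus Z)<\dim Z$ for nonempty $Z$, and the fiber formula. The last says that if a projection maps $Z$ onto $Z'$ with all fibers of dimension $k$, then $\dim Z=\dim Z'+k$.

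We also use the \emph{{\L}ojasiewicz gradient inequality}, in the following form (see~\cite{Kur98} and \cite[Theorem~3.1]{BDL07}). If $f\colon\RR^m\to[0,\infty)$ is $C^1$ and semialgebraic and $f(q)=0$, then there are $\mu>0$ and $\theta\in[0,1)$ such that
\begin{equation}\label{eq:loj}
 \norm{\nabla f(y)}_1\geq\mu f(y)^\theta\qquad\text{for all $y$ near $q$ with $f(y)>0$.}
\end{equation}

Call a first-order formula over the reals, depending on an instance, \emph{short} if it has polynomial size and its number of quantifier blocks is bounded by an absolute constant. We allow a short formula to refer to values of sign circuits of polynomial size. By quantifying over their traces, it can be rewritten as a short prenex formula whose atoms are sign conditions on quadratic integer polynomials.

\begin{lemma}\label{lem:param}
Let $\Phi(a)$ be a short formula with free variables $a\in\RR^k$. Suppose that either
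\begin{enumerate}
\item[(i)] $\Phi$ holds on a dense subset of $\RR^k$, or
\item[(ii)] $k=1$ and $\Phi(a)$ holds for all sufficiently small $a>0$.
\end{enumerate}
Then we can construct in polynomial time a circuit without inputs that computes a point $\alpha\in(0,1)^k$ satisfying $\Phi$.
\end{lemma}
\begin{proof}
By quantifier elimination~\cite[Theorem~14.16]{BPR06}, $\Phi$ is equivalent to a Boolean combination of sign conditions on nonzero integer polynomials whose degrees and coefficient bitsizes are less than $D=2^e$, where $e$ is a fixed polynomial in the size of the instance. We do not compute these polynomials. Let $\alpha(t)=(t,t^D,\dots,t^{D^{k-1}})$ and $t_0=2^{-2D}$. The point $\alpha=\alpha(t_0)$ is obtained from $1/2$ by $ke+1$ squarings.

If $Q$ is one of the polynomials, then $Q(\alpha(t))$ is a univariate polynomial with the same nonzero coefficients as $Q$. By Cauchy's bound its nonzero roots have absolute value at least $1/(1+2^D)>t_0$. Hence $\Phi$ has constant truth value on a neighborhood of $\alpha$, which settles case (i). For $k=1$ it has constant truth value on $(0,t_0]$, which settles case (ii).
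\end{proof}

Each of our reductions applies this lemma a constant number of times. A parameter that has been chosen enters later formulas through its circuit.

\section{Structural Properties of \FIXP}\label{sec:fixp}
We want to apply a discontinuous solution mapping inside a continuous circuit. The plan is to perturb the problem so that its solutions lie very near a \emph{finite} set of solutions of the original problem. On a finite set a sign circuit agrees with a continuous circuit. The latter gives an approximate trace of the solution mapping, which we round to an exact trace.

\subsection{Rounding to an Exact Zero}
Let $f\colon\RR^m\to[0,\infty)$ be $C^1$ and semialgebraic. For $c\in\RR^m$ and $r>0$, call $v$ \emph{$(c,r)$-stationary} if
\[
 v=T\bigl(v-\nabla f(c+rv)\bigr).
\]
This says that $c+rv$ satisfies the first-order conditions for minimizing $f$ on the cube $c+rB^m$. Call $r$ \emph{good} for a zero $q$ of $f$ if there is $\rho>0$ such that $f(c+rv)=0$ whenever $\norm{c-q}\leq\rho$ and $v$ is $(c,r)$-stationary. The zero $q$ need not be isolated or nondegenerate.

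\begin{lemma}\label{lem:good}
If $f(q)=0$, then every sufficiently small $r>0$ is good for $q$.
\end{lemma}
\begin{proof}
The set of good $r$ is semialgebraic. So if the lemma fails, there is an interval $(0,r_0)$ containing no good $r$. By semialgebraic choice there are then semialgebraic maps $c(r,\rho)$ and $v(r,\rho)$ on $(0,r_0)\times(0,1)$ such that $\norm{c-q}\leq\rho$, the vector $v$ is $(c,r)$-stationary, and $y=c+rv$ has $f(y)>0$.

By cell decomposition we may decrease $r_0$ and find a continuous positive function $h$ such that on
\[
 \Omega=\{(r,\rho) : 0<r<r_0,\ 0<\rho<h(r)\}
\]
the maps $c$ and $v$ are $C^1$, and each of the functions $(\partial_if)(y)$ and $\partial_rc_i\pm\frac12$ has constant sign. We may assume $h(r)\leq r$, so that $\norm{y-q}\leq2r$. Decreasing $r_0$ again, we may assume that (\ref{eq:loj}) applies to $y$ throughout $\Omega$. Note that for $0<a<b<r_0$, the segment $[a,b]\times\{\rho\}$ lies in $\Omega$ for all small $\rho$.

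Along such a segment $c_i$ varies by at most $2\rho$. Taking $\rho<(b-a)/4$ rules out that $\partial_rc_i\geq\frac12$ on all of $\Omega$, or that $\partial_rc_i\leq-\frac12$ on all of $\Omega$. Hence $\abs{\partial_rc_i}<\frac12$ on $\Omega$. If $(\partial_if)(y)$ is nonzero on $\Omega$, then by (\ref{eq:sign}) $v_i$ is the constant $-\sgn(\partial_if)(y)$, so that $\partial_ry_i=\partial_rc_i+v_i$. Summing over these $i$ gives
\[
 \partial_r\bigl(f(y)\bigr)=\sum_i(\partial_if)(y)\,(\partial_rc_i+v_i)
 \leq-\tfrac12\norm{\nabla f(y)}_1\leq-\tfrac\mu2f(y)^\theta .
\]
Thus $\partial_r\bigl(f(y)^{1-\theta}\bigr)\leq-\mu(1-\theta)/2$. Integrating along the segment we get
\[
 f(y(a,\rho))^{1-\theta}\geq\mu(1-\theta)(b-a)/2 .
\]
Now fix $b$ and let $a\to0$, choosing a suitable $\rho$ for each $a$. Since $\norm{y(a,\rho)-q}\leq2a$, the left side tends to $0$. The right side has a positive limit, a contradiction.
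\end{proof}

For continuous $H,P\colon B^n\to\RR^n$ define
\[
 Z(H,P)=\{(\eta,x)\in(0,1)\times B^n : H(x)+\eta P(x)=0\},\qquad
 X(H,P)=\{p : (0,p)\in\overline{Z(H,P)}\}.
\]
Every point of $X(H,P)$ is a zero of $H$. If $Z=Z(H,P)$ is semialgebraic of dimension at most $1$, then $X(H,P)$ is finite, because $\{0\}\times X(H,P)\subseteq\overline Z\setminus Z$. When $H$ and $P$ are given by circuits, membership in $X(H,P)$ is expressed by a short formula. So is finiteness, which for a bounded set means that the distances between distinct points have a positive lower bound.

\begin{proposition}\label{prop:round}
Let $H,P\colon B^n\to\RR^n$ be given by circuits, with $X(H,P)$ finite. Let $E$ be a sign circuit that is defined, with values in $B^d$, at every zero of $H$. In polynomial time we can construct a circuit for a function $\Gamma\colon B^n\times B^{m+d}\to\frac12B^{m+d}$, for some $m$, such that the following holds for all sufficiently small $\eta>0$.
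\begin{enumerate}
\item[$(\ast)$] If $H(x)+\eta P(x)=0$ and $\Gamma(x,\xi)=\xi$, where $\xi=(v,z)\in B^m\times B^d$, then $2z=E(x^*)$ for some zero $x^*\in B^n$ of $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $X=X(H,P)$. Let $C$ be the sign circuit formed by $H$ and $E$ on common input gates, with $\min$ eliminated. Let $m$ be its number of gates, and let $w(x)\in\RR^m$ be its trace at a zero $x$ of $H$. Since $X$ is finite, Lemma~\ref{lem:param}(ii) gives $\gamma>0$ such that for all $p\in X$, every nonzero coordinate of $w(p)$ has absolute value at least $\gamma$.

\emph{An approximate trace.} In $C$, replace each gate $\sgn a$ by $T(a/\gamma)$ and each gate $a\div b$ by $ab/\max(b^2,\gamma^2)$. The values of the $m$ gates now form a continuous function $W\colon\RR^n\to\RR^m$, computed by a circuit. By induction over the gates, $W(p)=w(p)$ for all $p\in X$.

\emph{Exact traces as zeros.} For each gate $g$, with arguments $a$ and $b$ where applicable, impose the following constraints on $y\in\RR^m$.
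\begin{center}
\begin{tabular}{ll}
input gate & $1-y_g^2\geq0$\\
constant $\zeta$ & $y_g=\zeta$\\
$\circ\in\{+,-,\ast\}$ & $y_g=y_a\circ y_b$\\
$\div$ & $y_gy_b=y_a$, \quad $y_b^2\geq\gamma^2$\\
$\max$ & $(y_g-y_a)(y_g-y_b)=0$, \quad $y_g\geq y_a$, \quad $y_g\geq y_b$\\
$\sgn$ & $y_g^3=y_g$, \quad $(1-y_g^2)y_a=0$, \quad $y_gy_a\geq\gamma y_g^2$
\end{tabular}
\end{center}
Also impose $y_g=0$ for each output gate $g$ of $H$. Write the constraints as $Q_i(y)=0$ and $Q'_j(y)\geq0$, and let
\[
 f(y)=\sum_iQ_i(y)^2+\sum_j\min(0,Q_j'(y))^2 .
\]
This function is $C^1$ and semialgebraic, and $\nabla f$ has a circuit of polynomial size. Every zero of $f$ equals $w(x^*)$ for some zero $x^*\in B^n$ of $H$. By the choice of $\gamma$ we have $f(w(p))=0$ for all $p\in X$.

\emph{Rounding.} The statement that $r$ is good for $w(p)$ for all $p\in X$ is a short formula. It holds for all small $r$, by Lemma~\ref{lem:good} and finiteness of $X$. Fix such an $r$ by Lemma~\ref{lem:param}(ii). Let $\rho>0$ witness that $r$ is good for all these points; we need not compute $\rho$. Define
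\[
 \Gamma(x,(v,z))=\tfrac12\Bigl(T\bigl(2v-\nabla f(y)\bigr),\ T(y_E)\Bigr),\qquad y=W(x)+2rv,
\]
where $y_E$ lists the coordinates of $y$ at the output gates of $E$.

For all small $\eta$, every zero $x$ of $H+\eta P$ satisfies $\norm{W(x)-w(p)}\leq\rho$ for some $p\in X$. Indeed, a sequence of counterexamples with $\eta\to0$ would have a subsequence converging to some $p\in X$, and along it $W(x)\to W(p)=w(p)$. Suppose in addition that $\Gamma(x,(v,z))=(v,z)$. Then $2v$ is $(W(x),r)$-stationary, so $f(y)=0$. Hence $y=w(x^*)$ for a zero $x^*$ of $H$, and $2z=T(E(x^*))=E(x^*)$.
\end{proof}

Note that $(\ast)$ is a short formula in $\eta$, so Lemma~\ref{lem:param}(ii) applies to it.

\subsection{Closure under Real Polynomial Time Reductions}
\begin{proof}[Proof of Theorem~\ref{thm:closure} for $\FIXP$]
By transitivity, $\Pi$ has a real polynomial time reduction to a basic $\FIXP$ problem. From an instance $I$ we thus obtain a circuit for $F\colon B^n\to B^n$ and a sign circuit $E$ that maps the fixed points of $F$ into $\Sol(I)$. Let $H(x)=F(x)-x$, and for $a\in\RR^n$ let $P_a(x)=a-F(x)$.

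The equation $H(x)+\eta P_a(x)=0$ determines $a$ from $(\eta,x)\in(0,1)\times B^n$, so its solutions $(a,\eta,x)$ form a set of dimension $n+1$. By the fiber formula, the set of $a$ with $\dim Z(H,P_a)\geq2$ has dimension at most $n-1$. Hence $X(H,P_a)$ is finite for a dense set of $a$, and Lemma~\ref{lem:param}(i) provides such an $a\in(0,1)^n$. Take $\Gamma$ from Proposition~\ref{prop:round}, and $\eta\in(0,1)$ satisfying $(\ast)$ from Lemma~\ref{lem:param}(ii). The function
\[
 (x,\xi)\longmapsto\bigl((1-\eta)F(x)+\eta a,\ \Gamma(x,\xi)\bigr)
\]
maps $B^{n+m+d}$ to itself. Its fixed points satisfy the hypotheses of $(\ast)$, and so have $2z\in\Sol(I)$. This is an SL-reduction to a basic $\FIXP$ problem.
\end{proof}

\section{Structural Properties of \BU\ and \BBU}\label{sec:bu}
\subsection{Elimination of Boundary Zeros}
Call a basic $\BBU$ problem \emph{interior} if none of its functions has a zero on the boundary of its domain.

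\begin{proposition}\label{prop:interior}
If $\Pi$ has a real polynomial time reduction to a basic $\BBU$ problem, then $\Pi$ SL-reduces to an interior basic $\BBU$ problem.
\end{proposition}
\begin{proof}
From an instance $I$ we obtain a circuit for $H\colon B^n\to\RR^n$, odd on the boundary, and a sign circuit $E$ that maps the zeros of $H$ into $\Sol(I)$. For a matrix $A\in\RR^{n\times(n+1)}$ let
\[
 P_A(x)=A\begin{pmatrix}x\\1-\norm x\end{pmatrix}.
\]
This function is odd on $\partial B^n$. Put $k=n(n+1)$. The vector $(x,1-\norm x)$ is never zero. So for each $(\eta,x)\in(0,1)\times B^n$, the matrices with $H(x)+\eta P_A(x)=0$ form an affine space of dimension $k-n$. The solutions $(A,\eta,x)$ therefore form a set of dimension $k+1$, and those with $x\in\partial B^n$ form a set of dimension $k$.

By the fiber formula, for all $A$ outside a set of dimension less than $k$, the set $Z(H,P_A)$ has dimension at most $1$ and has only finitely many points with $x\in\partial B^n$. Hence the following short formula holds for a dense set of $A$: the set $X(H,P_A)$ is finite, and for all sufficiently small $\eta>0$ the function $H+\eta P_A$ has no zero on $\partial B^n$. Fix such an $A$ by Lemma~\ref{lem:param}(i), and take $\Gamma$ from Proposition~\ref{prop:round}.

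By Lemma~\ref{lem:param}(ii), fix $\eta$ such that $(\ast)$ holds and $H_\eta=H+\eta P_A$ has no zero on $\partial B^n$. The zero set of $H_\eta$ is compact, so the same lemma gives $\beta>0$ such that all its points have $\norm x\leq1-\beta$. On $B^n\times B^{m+d}$ define
\begin{align*}
 \chi(x,\xi)&=\min\bigl(1,\ (1-\norm x)/\beta,\ 2-2\norm\xi\bigr),\\
 \widehat H(x,\xi)&=\bigl((1-\norm\xi)H_\eta(x),\ \xi-\chi(x,\xi)\Gamma(x,\xi)\bigr).
\end{align*}
The factor $1-\norm\xi$ is borrowed from~\cite{BHH21}. The factor $\chi$ removes the need for $\Gamma$ to be odd.

On the boundary $\chi=0$, so the second component is $\xi$. The first component vanishes if $\norm\xi=1$ and is odd if $\norm x=1$. Thus $\widehat H$ is odd on the boundary.

Suppose $\widehat H(x,\xi)=0$. As $0\leq\chi\leq1$, the second component gives $\norm\xi\leq\frac12$. The first then gives $H_\eta(x)=0$, whence $\norm x\leq1-\beta$. So the zero is interior and $\chi(x,\xi)=1$. It follows that $\xi=\Gamma(x,\xi)$, and $(\ast)$ yields $2z\in\Sol(I)$.
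\end{proof}

\subsection{Relation between \BU\ and \BBU}
Let $H\colon B^n\to\RR^n$ be odd and nowhere zero on $\partial B^n$. We lift it to the sphere as in~\cite[Section~5]{BHH21}, where the error-free form of this lift is credited to Hollender. For $(u_0,x)\in S^n$ let
\begin{equation}\label{eq:lift}
 G(u_0,x)=\tfrac{1+u_0}2H(x)-\tfrac{1-u_0}2H(-x).
\end{equation}
Then $G$ is odd. If $\norm x=1$, then $G(u_0,x)=H(x)\neq0$. Otherwise $u_0=\pm1$ and $G(u_0,x)=u_0H(u_0x)$. So every zero $u=(u_0,\dots,u_n)$ of $G$ satisfies
\begin{equation}\label{eq:zeros}
 \abs{u_0}=1,\qquad \abs{u_i}<1\ \text{ for } i\geq1,\qquad H(u_0u_1,\dots,u_0u_n)=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bbu}, and of Theorem~\ref{thm:closure} for $\BU$]
The inclusion $\BU\subseteq\BBU$ is from~\cite{BHH21}. For a direct argument, note that the piecewise linear function $\pi(x)=T(2-2\norm x,\,2x)$ maps $B^n$ into $S^n$ and is odd on $\partial B^n$. It therefore reduces finding a zero of an odd $G$ to finding a zero of $G\circ\pi$.

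Now let $\Pi$ have a real polynomial time reduction to a problem in $\BBU$. By Proposition~\ref{prop:interior}, $\Pi$ SL-reduces to an interior basic $\BBU$ problem. That problem PL-reduces to the basic $\BU$ problem (\ref{eq:lift}), because $u_0u_i=\abs{u_0+u_i}-1$ whenever (\ref{eq:zeros}) holds. So $\Pi\in\BU$, which proves both statements.
\end{proof}

\section{Consensus Halving}\label{sec:ch}
Throughout this section $G\colon S^n\to\RR^n$ is an odd function given by a circuit. Points of $S^n$ are written $u=(u_0,\dots,u_n)$. The construction is elementary and does not depend on the previous two sections, which are used only when mapping solutions back.

\subsection{Overview of the Reduction}
We first turn the circuit into a cyclic system of equations that determines the sign of each nonzero $G_i(u)$. We then impose $N$ linear conditions on a labeling with at most $N$ cuts. All but $n$ of the conditions force a cut into a cell of their own, which leaves at most $n$ \emph{free} cuts. The point $u$ is encoded in $n+1$ cells. One of these must be uncut, and this puts $u$ on the sphere.

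There are $2n+1$ simulators of the system, and the free cuts can disturb at most $n$ of them. If $G_i(u)\neq0$, then the other simulators all report $\sgn G_i(u)$, however small $\abs{G_i(u)}$ may be. They outweigh the disturbed ones, and the $i$th feedback condition fails.

The linear conditions correspond to densities that have many pieces and take both signs. In a last step we shrink the whole construction to a tiny initial interval, and use the remaining space to evaluate the conditions by simple agents.

\subsection{Construction of Gates}
A \emph{gate system} is a list of equations $y_j=T(L_j)$, for $j=1,\dots,m$, where each $L_j$ is a rational linear combination of the terms
\[
 1,\qquad u_0,\dots,u_n,\qquad y_1,\dots,y_m,\qquad y_1\abs{y_1},\dots,y_m\abs{y_m}.
\]

\begin{lemma}\label{lem:gates}
In polynomial time we can construct a gate system, with $m\geq n$, that has the following property. For every $u\in S^n$, every solution $y$, and every $i$ with $G_i(u)\neq0$, we have $y_i=\sgn G_i(u)$.
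\end{lemma}
\begin{proof}
An equation $y_j=T(L_j)$ assigns the value $L_j$ to $y_j$ whenever $\abs{L_j}\leq1$. For variables $a,b\in[-1,1]$ we have
\begin{align*}
 \max(a,b)&=b+2c+2, &&\text{where } c=T\bigl(\tfrac{a-b}2-1\bigr),\\
 ab&=4c\abs c-4c'\abs{c'}-2b, &&\text{where } c=\tfrac{a+b+2}4\geq0,\quad c'=\tfrac{a-b+2}4\geq0 .
\end{align*}
A gate system can therefore carry out any acyclic computation by linear combinations, products and maxima, as long as all its values lie in $[-1,1]$.

We evaluate the circuit for $G$ by tracking numerators and denominators, as in~\cite{EY10}. Each gate value is represented as $p/q$ with $\abs p\leq1$ and $0<q\leq1$. The input $u_i$ is represented by $(u_i,1)$, and a constant $\zeta$ by $(\zeta,1)/(1+\abs\zeta)$. For a gate with arguments $(p,q)$ and $(p',q')$ we use
\[
 \pm:\ \Bigl(\frac{pq'\pm p'q}2,\frac{qq'}2\Bigr),\qquad
 \ast:\ (pp',qq'),\qquad
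 \div:\ (pp'q',qp'^2),\qquad
 \max:\ (\max(pq',p'q),qq').
\]
These rules preserve the bounds on $p$ and $q$, since the circuit does not divide by zero on $S^n$. The numerator $p_i$ of the $i$th output thus has the sign of $G_i(u)$. We reserve the variables $y_1,\dots,y_n$ for the equations $y_i=T(y_i+p_i)$, and conclude by (\ref{eq:sign}).
\end{proof}

\paragraph{Cells.} Fix an integer $R\geq2$ that exceeds, for each $j$, the sum of the absolute values of the coefficients of $L_j$. A \emph{cell} is an interval of length $2R$. Given a labeling $\sigma$ and a cell $J$, let $t\in[-R,R]$ be the position relative to the center of $J$, and define
\[
 \lambda(J)=\frac12\int_{-R}^R\sigma\,dt,\qquad
 \nu(J)=\frac12\int_{-1}^1\sigma\,dt,\qquad
 \kappa(J)=\int_{-1}^1\abs t\,\sigma\,dt .
\]
For every labeling, $\abs{\nu(J)}\leq1$ and $\abs{\kappa(J)}\leq1$. We say that $J$ \emph{contains} the cuts in its interior. If $J$ contains no cut, then $\abs{\lambda(J)}=R$ and $\abs{\nu(J)}=1$. If $J$ contains exactly one cut, at position $t$ and with label $o$ to its left, then direct integration gives
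\begin{equation}\label{eq:cell}
 \lambda(J)=ot,\qquad \nu(J)=T(\lambda(J)),\qquad \kappa(J)=\nu(J)\abs{\nu(J)} .
\end{equation}
The last two identities do not involve $o$, so a simulator need not keep track of the order of the labels.

\subsection{Reduction and Correctness}
Divide an interval $[0,\ell]$ into consecutive cells. The first are
\[
 U_0,\ U_1,V_1,\ U_2,V_2,\ \dots,\ U_n,V_n .
\]
They are followed, for each $k=1,\dots,2n+1$, by the cells $Y_{0k},Y_{1k},\dots,Y_{mk}$ of the $k$th \emph{simulator}. Let $L_{jk}$ be obtained from the linear combination $L_j$ by substituting
\[
 1\mapsto\nu(Y_{0k}),\qquad u_i\mapsto\nu(U_i),\qquad y_h\mapsto\nu(Y_{hk}),\qquad y_h\abs{y_h}\mapsto\kappa(Y_{hk}).
\]
We impose the following $N=2n+(2n+1)m$ conditions, each of them linear and homogeneous in $\sigma$.
\begin{align}
 \lambda(V_i)&=0 && (1\leq i\leq n), \label{eq:marker}\\
 \lambda(Y_{jk})&=L_{jk} && (1\leq j\leq m,\ 1\leq k\leq2n+1), \label{eq:gate}\\
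 \textstyle\sum_{k=1}^{2n+1}\nu(Y_{ik})&=0 && (1\leq i\leq n). \label{eq:feedback}
\end{align}
The cells $V_i$ serve only as markers for reading off the solution.

\begin{lemma}\label{lem:sound}
Let $\sigma$ be a labeling of $[0,\ell]$ with at most $N$ cuts that satisfies (\ref{eq:marker})--(\ref{eq:feedback}), and let $u_i=\nu(U_i)$.
\begin{enumerate}
\item[(i)] We have $u\in S^n$ and $G(u)=0$.
\item[(ii)] If $\abs{u_i}<1$ for all $i\geq1$, then $\sigma$ has exactly $N$ cuts, and for $1\leq i\leq n$ the distance between cuts number $2i-1$ and $2i$ is $2R-u_0u_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the choice of $R$ we have $\abs{L_{jk}}<R$ for every labeling. So by (\ref{eq:marker}) and (\ref{eq:gate}), each $V_i$ and each $Y_{jk}$ with $j\geq1$ contains a cut. Select one cut in each of these $N-n$ cells, and call all other cuts free. There are at most $n$ free cuts.

(i) One of the $n+1$ cells $U_i$ contains no cut, so $\norm u=1$. Call a simulator \emph{intact} if none of its cells contains a free cut. At least $n+1$ simulators are intact.

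Suppose simulator $k$ is intact. Then $s=\nu(Y_{0k})$ is $\pm1$, and (\ref{eq:cell}) applies to $Y_{1k},\dots,Y_{mk}$. Put $y_j=s\,\nu(Y_{jk})$. Then $s\,\nu(Y_{0k})=1$ and $s\,\kappa(Y_{hk})=y_h\abs{y_h}$, so $sL_{jk}$ is the value of $L_j$ at $(su,y)$. As $T$ is odd,
\[
 y_j=s\,T(\lambda(Y_{jk}))=T(sL_{jk}).
\]
Thus $y$ solves the gate system at the point $su\in S^n$.

Now suppose $G_i(u)\neq0$ for some $i$. By Lemma~\ref{lem:gates} and oddness of $G$, every intact simulator has
\[
 \nu(Y_{ik})=s\cdot\sgn G_i(su)=\sgn G_i(u).
\]
The remaining terms of (\ref{eq:feedback}), at most $n$ in number, have absolute value at most $1$. So the sum in (\ref{eq:feedback}) is nonzero, a contradiction.

(ii) Each of $U_1,\dots,U_n$ contains a cut, and this accounts for all $N$ cuts. Cuts number $2i-1$ and $2i$ are therefore the unique cuts of $U_i$ and of $V_i$. The cell $U_0$ has constant label $u_0$, and an even number of cuts precede the cut of $U_i$. So the label to the left of that cut is $u_0$. By (\ref{eq:cell}) and $\abs{u_i}<1$, the cut is at position $u_0u_i$ of $U_i$. By (\ref{eq:marker}), the next cut is at the center of the adjacent cell $V_i$.
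\end{proof}

\subsection{Passing to Simple Instances}
For a labeling $\sigma$ of $[0,1]$ let
\[
 M_0(p)=\int_0^p\sigma(t)\,dt,\qquad M_1(p)=\int_0^pt\,\sigma(t)\,dt .
\]
The quantities $\lambda$, $\nu$ and $\kappa$ are integrals of $\sigma$ against piecewise affine functions with rational data. After scaling $[0,\ell]$ to $[0,1]$ and clearing denominators, conditions (\ref{eq:marker})--(\ref{eq:feedback}) therefore take the form
\begin{equation}\label{eq:moments}
 \sum_j\bigl(a_{ij}M_0(p_j)+b_{ij}M_1(p_j)\bigr)=0\qquad(1\leq i\leq N),
\end{equation}
with rational points $p_j\in[0,1]$ and integers $a_{ij},b_{ij}$. The next lemma applies to any such system.

\begin{lemma}\label{lem:simple}
Given a system (\ref{eq:moments}), we can construct in polynomial time a rational $\delta\in(0,1)$, an integer $K$, and a simple instance with $N+2K$ agents, with the following property. If $\sigma$ is the labeling of a solution, then $\sigma$ has at least $2K$ cuts in $(\delta,1)$, and the labeling $\tilde\sigma(t)=\sigma(\delta t)$ of $[0,1]$ has at most $N$ cuts and satisfies (\ref{eq:moments}).
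\end{lemma}
\begin{proof}
Let $\tau$ be the bitsize of the system, so that the absolute values of all coefficients sum to at most $2^\tau$. Let $\delta=2^{-e}$, where $e\geq1$ is chosen below. In this proof $M_0$ and $M_1$ refer to $\sigma$. By a change of variables, $\tilde\sigma$ satisfies the $i$th equation if and only if
\[
 \Lambda_i=\sum_j\bigl(a_{ij}M_0(\delta p_j)+b_{ij}\,2^eM_1(\delta p_j)\bigr)
\]
is zero. For every labeling, $\abs{M_0(\delta p_j)}\leq\delta$ and $\abs{2^eM_1(\delta p_j)}\leq\delta$.

The numbers $\Lambda_i$ can be computed from the inputs $0$, $M_0(\delta p_j)$ and $M_1(\delta p_j)$ by a straight-line program of additions and subtractions. The program doubles each $M_1(\delta p_j)$ a total of $e$ times, multiplies by the coefficients using their binary expansions, and sums. It has $O(\tau e)$ steps, and all its values have absolute value at most $2^\tau\delta$.

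\emph{Running the program.} Call $(M_0(p),M_1(p))$ the \emph{state} of the point $p$. The origin has state $(0,0)$. An agent with density $1$ on $[p,q]$ is satisfied exactly when the states of $p$ and $q$ have equal first coordinates. With density $t$ the second coordinates must be equal, and with density $1+t$ the sums of the two coordinates must be equal. Given points with states $(a,b)$ and $(a',b')$, we can thus use two agents to force a new point, to the right of both, to have any one of the states
\[
 \text{(A)}\ \ (a,b'),\qquad\quad \text{(B)}\ \ (a+b-b',\,b'),\qquad\quad \text{(C)}\ \ (a',\,a+b-a').
\]
Using the origin as one of the two points, we can in particular pass from $(a,b)$ to any of $(a,0)$, $(0,b)$, $(a+b,0)$ and $(0,a+b)$.

Say that a point \emph{stores} $a$ if its state is $(a,0)$. From a point with state $(a,b)$ we can store $a$, and we can store $b$ by way of $(0,b)$. Applied to the points $\delta p_j$, this stores the inputs of the program. Next suppose $a$ and $b$ are stored. We pass from $(b,0)$ to $(0,b)$. Rules (A) and (B), applied to $(a,0)$ and $(0,b)$, give $(a,b)$ and $(a-b,b)$. From the former we store $a+b$, and from the latter $a-b$.

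In this way $K=O(\tau e)$ new points $q_1,\dots,q_K$ and $2K$ agents store all values of the program. Each coordinate of their states is a value of the program. We place the points, in order of creation, at
\[
 q_k=\delta+k\Delta,\qquad\text{where }\Delta=(1-\delta)/K\geq1/(2K).
\]
Finally, for each $i$ we add an agent with density $1$ on $[0,q]$, where $q$ is a new point storing $\Lambda_i$. These $N$ agents force $\Lambda_i=0$. So in every solution, $\tilde\sigma$ satisfies (\ref{eq:moments}).

\emph{Counting cuts.} Put $q_0=\delta$. In a solution, the states of $q_0,\dots,q_K$ all have norm at most $2^\tau\delta$. Suppose $(q_{k-1},q_k)$ contains at most one cut. Let $t_0$ be that cut, or $q_{k-1}$ if there is none. Then $(t-t_0)\sigma(t)$ has constant sign on the interval, so
\[
 \frac1{16K^2}\leq\frac{\Delta^2}4\leq\int_{q_{k-1}}^{q_k}\abs{t-t_0}\,dt
 =\Bigl\lvert M_1(q_k)-M_1(q_{k-1})-t_0\bigl(M_0(q_k)-M_0(q_{k-1})\bigr)\Bigr\rvert\leq4\cdot2^{\tau-e}.
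\]
We take $e$ to be a sufficiently large constant multiple of $\tau$. Since $K=O(\tau e)$, we then have $2^e>2^{\tau+6}K^2$, and the inequality above is impossible. Hence each of the $K$ intervals contains at least two cuts, which leaves at most $N$ cuts for $(0,\delta)$.
\end{proof}

\subsection{Mapping back a Solution}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Membership.} The problem $\CH$ is in $\BU$ by~\cite{DFMS21,BHH21}. A solution $z$ for $\CH$ gives a solution for $\BCH$ if we negate $z$ in case $z_1<0$ and then drop the first coordinate. So $\BCH\in\BU$ by Theorem~\ref{thm:closure}.

\emph{Hardness.} Let $\Pi\in\BU$. By the inclusion $\BU\subseteq\BBU$ and Proposition~\ref{prop:interior}, $\Pi$ SL-reduces to an interior basic $\BBU$ problem. Let $H$ be the resulting function and let $G$ be its lift (\ref{eq:lift}). Form conditions (\ref{eq:marker})--(\ref{eq:feedback}) for $G$, and turn them into a simple instance by Lemma~\ref{lem:simple}.

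Let $z$ be a solution for $\CH$, with labeling $\sigma$. By Lemma~\ref{lem:simple}, the labeling $t\mapsto\sigma(\delta t/\ell)$ of $[0,\ell]$ satisfies the hypotheses of Lemma~\ref{lem:sound}, so it encodes a zero $u$ of $G$. By (\ref{eq:zeros}), the point $x$ with $x_i=u_0u_i$ is a zero of $H$, and part (ii) of Lemma~\ref{lem:sound} applies. Thus $\sigma$ has exactly $N$ cuts in $(0,\delta)$, and hence exactly $N+2K$ cuts in total. The coordinates of $z$ are therefore nonzero and alternate in sign, and $\abs{z_{2i}}$ is the distance between cuts number $2i-1$ and $2i$. This gives
\[
 x_i=2R-\frac\ell\delta\,\abs{z_{2i}}\qquad(1\leq i\leq n),
\]
which is a PL-reduction to $\CH$.

If $y$ is a solution for $\BCH$, apply the same argument to $z=(1-\norm y_1,y)$. Now $z_1>0$, so $y_{2i-1}=z_{2i}<0$ and
\[
 x_i=2R+\frac\ell\delta\,y_{2i-1}\qquad(1\leq i\leq n).
\]
This is an SL-reduction to $\BCH$.
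\end{proof}

\paragraph{A direct reduction.} The hardness of $\CH$ can also be obtained without Sections~\ref{sec:fixp} and~\ref{sec:bu}. For an arbitrary odd $G$, Lemmas~\ref{lem:sound}(i) and~\ref{lem:simple} give a zero $u$ whose coordinates are rational multiples of integrals of $\sigma$ over fixed rational intervals $[a,b]$. These integrals are piecewise linear in $z$, since with $c(t)=\max(a,\min(t,b))$ we have
\[
 \int_a^b\sigma=\sum_j\Bigl(c\bigl(t_{j-1}+\max(z_j,0)\bigr)-c\bigl(t_{j-1}+\max(-z_j,0)\bigr)\Bigr).
\]

\paragraph{Mapping domains to domains.} The definition of circuit reductions in~\cite{BHH21} asks the solution mapping to send the whole domain $D_{I'}$ into $D_I$, and not only the solutions. The hardness of $\CH$ and Theorem~\ref{thm:bbu} hold under this requirement as well. It suffices to treat basic problems. For a basic $\BBU$ problem we follow the solution mapping by $T$. A basic $\BU$ problem reduces to a basic $\BBU$ problem through the function $\pi\colon B^n\to S^n$ of Section~\ref{sec:bu}.

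\end{document}
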